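# Taub and Mixmaster dynamics in a generalized uncertainty principle framework: no isotropization and the return of chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Taub and Mixmaster Universes are analyzed when the anisotropies obey a Generalized Uncertainty Principle. In the quantum Taub model every wave packet is shown to leave the potential wall, so the quasi-isotropic peak found in earlier numerical work cannot be stationary. The analysis is then extended to Bianchi IX, with deformed Poisson brackets and in the Mixmaster approximation. For a general class of algebras we prove that the deformation fades toward the singularity, that every orbit shadows an ordinary Kasner sequence, and that almost every orbit is chaotic with the ordinary statistics. Chaos survives with positive probability even for loop-type algebras. These theorems reverse recent conclusions that deformed algebras remove the Mixmaster chaos.

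## I. Introduction

A Generalized Uncertainty Principle (GUP) builds a minimal length into quantum mechanics by deforming the Heisenberg algebra [1]. Battisti and Montani applied it to the anisotropy of the Taub Universe [2]. From numerical wave packets they concluded that the Universe settles in a stationary, quasi-isotropic state and that the singularity is probabilistically suppressed.

Later work moved to the Bianchi IX model, which contains the Taub one. A qualitative argument suggested that its chaos persists [3]. Segreto and Montani then obtained a deformed Belinskii–Khalatnikov–Lifshitz (BKL) map, iterated it numerically and found quasi-periodic orbits [4]. Barca and Giovannetti reported the loss of chaos for three further algebras, with finitely many reflections in the loop-type ones [5,6]. None of these conclusions was proved.

In this paper both models are treated analytically, for general deformations.

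In the Taub model we show that every state escapes from the wall at least as fast as in the Wheeler–DeWitt (WDW) theory. A minimal length also makes a bounded anisotropy exponentially improbable, and this bound extends to quantum Bianchi IX.

The main results concern the Mixmaster model, in the semiclassical setting of [4–6].

i) For algebras of GUP type, every orbit loses all its energy and shadows an ordinary Kasner sequence. Almost every orbit has the ordinary BKL statistics and a positive Lyapunov exponent.

ii) For either sign of the deformation, the fraction of chaotic orbits tends to one at low energy, at a rate determined up to an arbitrarily small power.

That a deformed BKL map may relax to the ordinary one was observed numerically for a polymer deformation of the volume [7], where chaos was left unproved. The use of a nearly conserved volume to discard exceptional orbits is inspired by Brehm's work on undeformed Bianchi IX [8]. For shadowing in that model see [9].

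Sec. II fixes the algebras and Sec. III treats the Taub model. Sec. IV introduces the Mixmaster model, which is studied in the canonical scheme in Sec. V and in the GUP scheme in Secs. VI and VII. Sec. VIII contains the comparison with earlier work and the conclusions.

## II. Mechanics in the GUP framework

In one dimension let $[\mathbf q,\mathbf p]=if(\mathbf p)$, with $f\ge1$ smooth and even. The variable conjugate to $\mathbf q$ is

$$\kappa(p)=\int_0^p\frac{dp'}{f(p')},$$

and a minimal length exists when $\kappa_\infty=\kappa(\infty)$ is finite [10]. For $f=1+\beta p^2$ one has $\kappa_\infty=\pi/(2\sqrt\beta)$.

In two dimensions we consider the rotation-invariant brackets

$$\{q_i,p_j\}=F_{ij}(p)=f\,\delta_{ij}+g\,p_ip_j,\qquad \{p_i,p_j\}=0. \tag{1}$$

Here $f>0$ and $g$ are smooth functions of $r^2=|p|^2$, and $f(0)=1$. The bracket $\{q_1,q_2\}$ follows from writing $q=F(p)x$ with $(x,p)$ canonical, and it will not be needed. Set

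$$\nu(r)=f+gr^2=1+\beta r^2+O(r^4).$$

We call the algebra *of GUP type* if it is defined for all $p$, $\nu$ is nondecreasing and $\beta>0$. This includes $f=1+\beta r^2$ [1,4] and the Brane algebra $f=\sqrt{1+2\beta r^2}$ [5], both with $g=0$, as well as the algebra of [3]. The two loop-type algebras of [5] are given by the same two functions with $\beta<0$.

## III. Quantum Taub dynamics in the GUP scheme

In [2] the singularity lies at $\tau\to\infty$, the quasiposition $\zeta$ is bounded by a wall at $\zeta_0$, and the anisotropy can be written as

$$\gamma_+=e^\tau\sinh(\zeta-\zeta_*),\qquad e^{\zeta_*}=\sqrt3/2.$$

With $z=\zeta-\zeta_0\ge0$, the wave packets of [2], taken for a general $f$, are

$$\Psi(\tau,z)=\sqrt{\frac2\pi}\int_0^\infty a(p)\,\sin(\kappa(p)z)\,e^{-ip\tau}\,\frac{dp}{f(p)}.$$

We normalize $|a|^2dp/f$ to one and denote its averages by $\langle\cdot\rangle$. By Plancherel's theorem in $\kappa$, $|\Psi|^2dz$ is a probability at every $\tau$.

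**Theorem 1.** *For every such state:*

*i) $\int|\Psi(\tau,z)|^2d\tau\le4\langle1/f\rangle$ at every $z$.*

*ii) As $\tau\to\infty$, $z/\tau$ converges in distribution to $f(p)$.*

*iii) If $\kappa_\infty<\infty$, then $\mathrm{Prob}(|\gamma_+|\le\Gamma)\le(4\kappa_\infty/\pi)\,\Gamma e^{-\tau}$.*

*Proof.* i) By Plancherel's theorem in $\tau$, the integral equals $4\langle\sin^2(\kappa z)/f\rangle$.

ii) Write $i\Psi(z)=\Psi_+(z)-\Psi_+(-z)$, with $\Psi_+=(2\pi)^{-1/2}\int a\,e^{i\kappa z-ip\tau}d\kappa$. Under $|\Psi_+|^2dz$ on the whole line, the characteristic function of $z/\tau$ is

$$\int\bar a(\kappa+t/\tau)\,a(\kappa)\,e^{i\tau[p(\kappa+t/\tau)-p(\kappa)]}\,d\kappa.$$

It tends to $\langle e^{itf}\rangle$, by continuity of translations in $L^2$ and dominated convergence. Since $f\ge1$, the norm of $\Psi_+(-z)$ on $z>0$ tends to zero.

iii) The Cauchy–Schwarz inequality gives $|\Psi|^2\le2\kappa_\infty/\pi$. The event is an interval of length at most $2\Gamma e^{-\tau}$. ∎

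No peak is therefore stationary, and $\tau^{-1}\ln|\gamma_+|$ tends in distribution to $1+f(p)$, against the WDW value $2$.

The last bound extends to Bianchi IX. Quantize (1) in the Poincaré half-plane variables $(q_1,q_2)$, with $g=0$, $f$ nondecreasing and $\kappa_\infty<\infty$. At fixed $p_1$, the operator $\mathbf q_2=if\partial_{p_2}$ is $i\partial_\kappa$ on an interval of length at most $2\kappa_\infty$. The distribution of $q_2$, defined by Fourier transformation in $\kappa$, thus has density at most $\kappa_\infty/\pi$.

Now $|\gamma|=e^\tau\sinh d$, where $d\ge|\ln(2q_2/\sqrt3)|$ is the hyperbolic distance from the isotropic point. So $|\gamma|\le\Gamma$ requires $q_2$ to lie in an interval of length $\sqrt3\,\Gamma e^{-\tau}$. This has probability at most $(\sqrt3\kappa_\infty/\pi)\Gamma e^{-\tau}$ in every state, whatever the Hamiltonian.

## IV. The Mixmaster model

From now on, as in [3–6], the brackets (1) are imposed on the Misner anisotropies $q=(\gamma_+,\gamma_-)$. The time $\Omega=-\alpha$ grows toward the singularity. The ADM Hamiltonian [11] is $H=\sqrt{|p|^2+U}$, with $U=e^{-4\Omega}V(q)$. For any brackets,

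$$\frac{dH}{d\Omega}=-\frac{2U}{H}. \tag{2}$$

Since $U\le H^2$, we get $H\ge\mathrm{const}\cdot e^{-2\Omega}$. The proper time element is proportional to $e^{-3\Omega}d\Omega/H$, which is integrable. Hence, even with the exact potential, the collapse lasts a finite proper time.

In the Mixmaster approximation, $U$ consists of three walls $e^{8n_a\cdot q-4\Omega}$ which act one at a time. The unit normals $n_a$ are $120^\circ$ apart. Between reflections $H=r$, and the point-Universe moves along $p$ with speed $\nu(r)$. The walls recede with speed $1/2$. If $\theta_a$ is the angle between $p$ and $n_a$, wall $a$ can be reached when

$$\delta_a(p)=\nu(r)\cos\theta_a-\tfrac12>0.$$

With a single wall, put $ds=4U\,d\Omega/H$. The equations of motion give exactly

$$\frac{dp}{ds}=-F(p)\,n_a,\qquad\frac{dH}{ds}=-\frac12. \tag{3}$$

The reflection starts at $H=|p|$ and ends when this equality holds again. Call the final momentum $R_ap$. For $g=0$, the first integrals of (3) are those found in [4].

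**Lemma 1.** *For an algebra of GUP type, $R_a$ is a local diffeomorphism on $\{\delta_a>0\}$, with $0<|R_ap|<|p|$ and $\delta_a(R_ap)<0$.*

*Proof.* Along (3) we have $dr/ds=-\nu\cos\theta_a$ and $r\,d\theta_a/ds=f\sin\theta_a$. So $h=H-r$ satisfies $dh/ds=\delta_a$.

For $\theta_a\ne0$, $\delta_a$ decreases strictly while $\cos\theta_a>0$, and is at most $-1/2$ afterwards. For $\theta_a=0$, it changes sign once, when $p$ crosses the origin. Also $h\le H(0)-s/2$. Thus $h$ rises and then returns to zero with negative slope, at some $p\ne0$. The flow is transverse to the cone $H=|p|$ at both ends, so $R_a$ is a local diffeomorphism. ∎

A *chain* is a sequence $p_{n+1}=R_{a_n}p_n$ with $\delta_n:=\delta_{a_n}(p_n)>0$, continued as long as possible. We write $r_n=|p_n|$ for its energies and $\vartheta_n$ for its polar angles. Note that $a_{n+1}\ne a_n$.

When two walls can be reached, the choice depends on $q$, and we allow both. The results therefore hold for every rule of selection, including the back-bounces left out in [4].

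## V. Mixmaster dynamics in the canonical scheme

For $F=1$, put $\pi_a=n_a\cdot p-r/2$. Then (3) gives the involution

$$R_a^0p=p-\tfrac83\pi_an_a,\qquad r'=r-\tfrac43\pi_a,$$

under which $\pi_a\to-\pi_a$ and $\pi_b\to\pi_b+2\pi_a$ for $b\ne a$.

It induces a map $K_a$ of the circle of directions, with $|K_a'|=r/r'$. Hence $R_a^0$ preserves the measure $dm=dr\,d\vartheta$. Let $J_a$ be the closed arc $|\theta_a|\le\pi/3$. For $b\ne a$, $K_a$ maps $J_b$ into $J_a$ without increasing distances. We call the three endpoints of these arcs the *corners*.

Order the walls by decreasing $\pi_a$, breaking ties by a fixed rule. Call the second *near* and the third *far*. There are $x\ge y\ge0$ such that

$$r=x^2+xy+y^2,\qquad(\pi_1,\pi_2,\pi_3)=\tfrac32\big(xy,\,-y(x+y),\,-x(x+y)\big).$$

The forward step is $(x,y)\to(x-y,y)$, followed by reordering. This is the BKL map for $u=x/y$.

The backward steps, through the near and the far wall, are

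$$\mathsf N(x,y)=(x+y,y),\qquad\mathsf F(x,y)=(x+y,x).$$

We shall use the Lipschitz functions $L=-\pi_2$ and $M=-\pi_3$. They obey

$$r\le M\le\tfrac32r,\qquad L(\mathsf Fp)\ge\tfrac32r,\qquad L(\mathsf Np)\ge L(p). \tag{4}$$

Since $\mathsf N^{j-1}\mathsf F(x,y)=(jx+y,x)$, we also have

$$\frac{M(p)}{M(\mathsf N^{j-1}\mathsf Fp)}=\frac{x(x+y)}{(jx+y)((j+1)x+y)}.$$

These ratios are at most $1/2$, and their sum over $j\ge1$ telescopes to $1$. So, for $t>1$,

$$\sum_{j\ge1}\left(\frac{M(p)}{M(\mathsf N^{j-1}\mathsf Fp)}\right)^t\le2^{1-t}. \tag{5}$$

An orbit is infinite exactly when $u$ is irrational, and its era lengths are the partial quotients of $u$. The ergodic theorem for the Gauss map [12,13] gives, for almost every direction,

$$\text{frequency of eras of length }k=\log_2\frac{(k+1)^2}{k(k+2)},\qquad\lim_{N\to\infty}\frac{-\ln r_{(N)}}{N}=\frac{\pi^2}{6\ln2}, \tag{6}$$

where $r_{(N)}$ is the energy after $N$ eras.

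## VI. Mixmaster dynamics in the GUP scheme

Call an infinite chain *BKL-chaotic* if both of the following hold.

- There is a canonical orbit $p_n^*$ with the same walls, obeying (6), such that $|p_n-p_n^*|=o(r_n)$.
- In the coordinates $(\ln r,\vartheta)$, the derivative of $p_0\mapsto p_n$ has norm at least $\mathrm{const}/r_n$.

Such a chain obeys (6) itself, and its Lyapunov exponent per era is at least $\pi^2/(6\ln2)$.

**Theorem 2.** *Let the algebra be of GUP type.*

*i) Every chain is infinite, and $r_n=O(1/n)$.*

*ii) Every chain has the same walls as an infinite canonical orbit, whose directions satisfy $|\vartheta_n-\vartheta_n^*|=O(r_n)$.*

*iii) For Lebesgue-almost every $p_0$, every chain starting at $p_0$ is BKL-chaotic.*

**Theorem 3.** *Take any algebra (1) defined near $p=0$, and any $0<\eta<1$. Outside a fraction $O(\varrho^\eta)$ of the disc $|p_0|\le\varrho$, the chain is unique, infinite and BKL-chaotic. If $\beta<0$, a fraction at least $\mathrm{const}\cdot\varrho$ gives finite chains, so no exponent $\eta>1$ is possible.*

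The proofs occupy this section and the next. We fix $\eta\in(0,1)$ and work in a small disc $B=\{0<r\le r_*\}$. The positive constants $C,c$ depend only on the algebra and on $\eta$, and remain valid when $r_*$ is decreased.

### Reflections at low energy

**Lemma 2.** *Near $p=0$, $R_a$ extends to an involution. The ratio $r'/r$ and the new direction are smooth functions of $(\vartheta,r^2)$, equal to the canonical ones at $r=0$. Moreover*

$$r'/r=1-\tfrac43\delta_a\,\big(1+O(r^2)\big). \tag{7}$$

*If $\delta=\delta_a(p)\ge0$ is small, and $b$ is the other wall of the nearby corner, then*

$$\delta_b(R_ap)=\delta+\tfrac23\delta^2+\beta r^2+O(\delta^3+\delta r^2+r^4). \tag{8}$$

*Proof.* The rescaled solution $P(\sigma)=p(r\sigma)/r$ of (3) depends smoothly on $(\sigma,\vartheta,r^2)$. So does

$$G=\frac{(1-\sigma/2)^2-|P(\sigma)|^2}{\sigma}.$$

At $\sigma=0$ we have $G=2\delta_a$, and at $r=0$ we have $G=2\cos\theta_a-1-\frac34\sigma$. For small $r$ there is therefore a unique root in $|\sigma|\le5$. It is smooth and equals $\frac83\delta_a(1+O(r^2))$.

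This root defines $R_a$ for both signs of $\delta_a$ and gives (7). By uniqueness, applying $R_a$ twice retraces the same solution of (3).

Near a corner, the left side of (8) is smooth in $(\delta,r^2)$. At $r=0$, the formula $\delta=\frac32u/(u^2+u+1)$ and the step $u\to u-1$ give $\delta+\frac23\delta^2+O(\delta^3)$.

At $\delta=0$ we have $R_ap=p$. If $\phi$ is the angle to the corner, then

$$\delta_a+\delta_b=\nu\cos\phi-1. \tag{9}$$

Here $\phi=O(r^2)$, so $\delta_b=\beta r^2+O(r^4)$. Taylor's formula now gives (8). ∎

In particular $R_ap=R_a^0p+O(r^3)$, and the Jacobian of $R_a$ with respect to $m$ has modulus $1+O(r^2)$.

Define the corner region

$$E=\{p\in B:\ \max_a\delta_a(p)\le r^\eta\}.$$

At radius $r$ it has angular width $O(r^\eta)$. By (9), outside $E$ exactly one wall can be reached, and it is the canonical one.

Call a piece of a chain in $B$ *controlled* if either $\beta>0$, or all its points except possibly the last lie outside $E$. Fix a small $\delta_*$, and then a small $r_*$. If a step of a controlled piece has $\delta_n\le\delta_*$, the next wall is the other wall of the corner, and (8) gives

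$$\delta_{n+1}\ge\delta_n,\qquad\text{and}\qquad\delta_{n+1}\ge\delta_n+\tfrac12\beta r_n^2\ \text{ if }\beta>0. \tag{10}$$

For $\beta\le0$ this uses $\delta_n^2>r_n^{2\eta}\gg r_n^2$.

### Decay of the energy

**Lemma 3.** *A controlled piece has at most $C/\varrho$ points with $\varrho\le r_n\le2\varrho$. If it avoids $E$, it has at most $C\varrho^{-\eta}$.*

*Proof.* By (7), $r_{n+1}\le(1-\delta_n)r_n$. Hence the sum of $\delta_n$ over the steps within this shell is less than $1$. Outside $E$ each term exceeds $\varrho^\eta$, which gives both bounds in that case.

Let $\beta>0$. At most $1/\delta_*$ steps have $\delta_n>\delta_*$. By (10), a run of $\ell$ other steps contributes at least $\beta\varrho^2\ell(\ell-1)/4$ to the sum. So $\ell\le C/\varrho$. ∎

Summing over dyadic shells, a controlled piece has at most $C/\varrho$ points with $r_n\ge\varrho$, and

$$\sum_{l\ge n}r_l^2\le Cr_n,\qquad\sum_{l\ge n}r_l^3\le Cr_n^2. \tag{11}$$

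If it avoids $E$, then

$$\sum_{l\ge n}r_l^k\le C_k\,r_n^{k-\eta}\qquad(k>\eta). \tag{12}$$

By (11), the $m$-Jacobian along any controlled piece lies between $c$ and $C$, whatever its length.

*Proof of Theorem 2 i).* Some wall always has $\cos\theta_a\ge1/2$, and $\nu>1$. So every chain is infinite.

By (3), the total $s$-length of all reflections is at most $2r_0$. The path of $p$ thus has finite length and converges to some $p_\infty$.

Suppose $p_\infty\ne0$. Every late reflection passes through a zero of $\delta_{a_n}$, and at least two walls $a,b$ recur. Hence $\delta_a(p_\infty)=\delta_b(p_\infty)=0$. This forces $\cos\theta_a=\cos\theta_b=1/2$ and $\nu=1$, a contradiction.

So the chain enters $B$, and Lemma 3 gives $r_n=O(1/n)$. ∎

### Shadowing

*Proof of Theorem 2 ii).* The argument applies to any infinite controlled chain. The direction $\vartheta_n$ is within $Cr_n^2$ of a point $\tilde\vartheta_n\in J_{a_n}$. By Lemma 2,

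$$|\tilde\vartheta_n-K_{a_n}\tilde\vartheta_{n+1}|\le Cr_n^2.$$

Put $\vartheta_n^{[N]}=K_{a_n}\cdots K_{a_{N-1}}\tilde\vartheta_N\in J_{a_n}$. These backward maps do not increase distances, so

$$|\vartheta_n-\vartheta_n^{[N]}|\le C\sum_{l\ge n}r_l^2\le Cr_n. \tag{13}$$

Along a subsequence of $N$ we obtain limits $\vartheta_n^*\in J_{a_n}$ with $\vartheta_{n+1}^*=K_{a_n}\vartheta_n^*$.

If some $\vartheta_n^*$ were a corner, all later ones would be that same corner. Then $\delta_n\to0$, contradicting (10). So $\vartheta_n^*$ is an infinite canonical orbit. It extends backward over the steps taken outside $B$, because $a_n\ne a_{n+1}$. ∎

Let $\mathcal G$ be the set of points of $B$ whose chain never meets $E$. Such a chain is unique and infinite.

**Lemma 4.** *Almost every point of $\mathcal G$ has a BKL-chaotic chain.*

*Proof.* **The canonical orbit.** Here $\tilde\vartheta_n=\vartheta_n$. Let $p_n^{[N]}=R^0_{a_n}\cdots R^0_{a_{N-1}}p_N$. By (12), the bound (13) improves to $Cr_n^{2-\eta}$.

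The increments of $\ln r_n$ and of $\ln|p_n^{[N]}|$ therefore differ by $O(r_n^{2-\eta})$. The two sequences agree at $n=N$, so (12) gives

$$\big|\ln(|p_n^{[N]}|/r_n)\big|\le Cr_n^{2-2\eta}. \tag{14}$$

A subsequential limit is a canonical orbit with $|p_n-p_n^*|\le Cr_n^{3-2\eta}=o(r_n)$.

**The statistics.** For a word $w=(a_0,\dots,a_N)$, let $\mathcal G_w\subset\mathcal G$ be the set of points whose chain begins with these walls. Let $J_w$ be the corresponding arc of canonical directions.

On $\mathcal G_w$, the map $p_0\mapsto p_0^{[N]}$ is injective with $m$-Jacobian at least $c$. By (14) its image lies in $\{r\le Cr_*,\ \vartheta\in J_w\}$. Hence

$$m(\mathcal G_w)\le C|J_w|.$$

The arcs $J_w$ containing a given irrational direction shrink to it, because the rational directions are dense and have finite orbits. So the null set of irrational directions violating (6) can be covered by arcs $J_w$ of arbitrarily small total length. Therefore $p_n^*$ obeys (6) for almost every $p_0\in\mathcal G$.

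**The derivative.** By Lemma 2, a tangent vector $(X,Y)=(d\ln r,d\vartheta)$ is mapped to

$$X'=(1+O(r^2))X+O(1)\,Y,\qquad Y'=O(r^2)X-\frac r{r'}(1+O(r^2))\,Y.$$

Suppose $|X|\le Ar^{-\eta}|Y|$. Outside $E$ we have $r'/r\le1-r^\eta$, so

$$\frac{|X'|}{|Y'|}\le Ar^{-\eta}(1-r^\eta)\left(1+\frac{Cr^\eta}A+CAr^{2-\eta}\right).$$

For $A=2C$ and small $r_*$, this is at most $A(r')^{-\eta}$. The cone is thus invariant. Inside it, $|Y'|=(r/r')(1+O(r^{2-\eta}))|Y|$. By (12), $|Y_n|\ge c\,(r_0/r_n)|Y_0|$. ∎

## VII. Statistics of the corner visits

It remains to show that chains rarely meet $E$. We do this by counting the possible pasts of a point of $E$.

Let $\mathsf N$ and $\mathsf F$ now denote the deformed involutions in the near and the far wall. Modulo the symmetries of the triangle, they are continuous in $(\vartheta,r^2)$. The functions $L$ and $M$ keep their canonical definitions.

The wall just left has $\delta_a<0$. At any point from which the chain continues, it is therefore the near or the far wall.

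**Lemma 5.** *If $p\notin E$, $\delta_a(p)>0$ and $p'=R_ap\in E$, then $a$ is the far wall of $p'$.*

*Proof.* Otherwise $|\delta_a(p')|\le C(r')^\eta$. Applying (7) to both $p$ and $p'$ gives $\delta_a(p)\le\delta_*$. Then (8) yields $\max_b\delta_b(p')\ge\delta_a(p)>r^\eta>(r')^\eta$, contradicting $p'\in E$. ∎

**Lemma 6.** *Let $t=1+\eta/2$, and let $r_*$ be small. At most $C(\varrho/|p|)^t$ controlled pieces start at radius at most $\varrho$ and arrive at a given $p$ from its far wall.*

*Proof.* Write $r=|p|$, $p^{(j)}=\mathsf N^{j-1}\mathsf Fp$ and $r^{(j)}=|p^{(j)}|$. Consider only those $j$ for which $p^{(j)},\dots,p^{(1)},p$ is a controlled piece. We first claim that

$$j\le Cr^{(j)}/r. \tag{15}$$

By (4) and Lemma 2,

$$L(p^{(1)})\ge r,\qquad L(p^{(i+1)})\ge L(p^{(i)})-C(r^{(i)})^3.$$

Then (11) gives $L(p^{(i)})\ge r-C(r^{(i)})^2$. In addition,

$$r^{(i+1)}-r^{(i)}=\tfrac43L(p^{(i)})+O\big((r^{(i)})^3\big).$$

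For a small constant $c$, this increment is at least $r/2$ whenever $(r^{(i)})^2\le cr$. There are thus at most $2r^{(j)}/r$ such indices $i<j$.

The other indices have $r^{(i)}>\sqrt{cr}$, and by Lemma 3 there are at most $C/\sqrt r$ of them. If there is any, then $r^{(j)}/r>\sqrt{c/r}$, so their number is again at most $Cr^{(j)}/r$. This proves (15).

Now consider the sum

$$\Sigma(p)=\sum_j\big(M(p)/M(p^{(j)})\big)^t.$$

By (15), the terms with $j>j_0$ contribute at most $Cj_0^{1-t}$. The first $j_0$ terms converge uniformly, as $r\to0$, to those in (5). Choosing $j_0$ large and then $r_*$ small, we get $\Sigma(p)\le\lambda<1$ for all $p\in B$.

Read backward from $p$, each piece to be counted is determined by a word in $\mathsf N$ and $\mathsf F$ that begins with $\mathsf F$. This word splits uniquely into blocks, each made of one $\mathsf F$ followed by some $\mathsf N$'s. Iterating the bound on $\Sigma$ gives

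$$\sum_{\text{pieces}}\big(M(p)/M(p_0)\big)^t\le\frac\lambda{1-\lambda}.$$

By (4), each term is at least $(2|p|/3\varrho)^t$. ∎

Let $E_k$ be the part of $E$ with $2^{-k-1}<r\le2^{-k}$, so that $m(E_k)\le C2^{-k(1+\eta)}$. Let $S_k$ be the set of $p_0$ with $|p_0|\le\varrho$ from which some controlled piece steps into $E_k$ from outside $E$.

For each word of walls, the map from $p_0$ to the endpoint is injective with Jacobian at least $c$. Change variables and sum over the words. Lemmas 5 and 6 bound the number of words at each endpoint, and we obtain

$$m(S_k)\le C(2^k\varrho)^t\,m(E_k)\le C\varrho^{1+\eta/2}\,2^{-k\eta/2}. \tag{16}$$

*Proof of Theorem 2 iii).* Take $\varrho=r_*$. By (16) and the Borel–Cantelli lemma, almost every point of $B$ lies in only finitely many $S_k$. Since $r_n\to0$, every chain from such a point enters $E$ only finitely often.

A chain cannot remain in $E$ forever, since then $\delta_n\to0$, contradicting (10). So every chain from such a point eventually lies in $\mathcal G$.

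Let $Z$ be the union of this exceptional null set and that of Lemma 4. By Lemma 1, the preimages of $Z$ under the countably many finite words of reflections form a null set. Any chain starting outside that set enters $B$, and later reaches a point of $\mathcal G\setminus Z$. Finitely many initial steps do not affect the property of being BKL-chaotic. ∎

*Proof of Theorem 3.* A chain is controlled up to its first visit to $E$. A point with $|p_0|\le\varrho$ outside $\mathcal G$ therefore lies in $E$, or in some $S_k$ with $2^{-k-1}<\varrho$.

By (16), these points have $m$-measure at most $C\varrho^{1+\eta}$, and hence area at most $C\varrho^{2+\eta}$. Lemma 4 gives the first assertion.

Now let $\beta<0$ and $0<\delta_n\le cr_n$, with $c$ small. The only candidate for the next wall is the other wall of the corner. Equations (7) and (8) give

$$\frac{\delta_{n+1}}{r_{n+1}}\le\frac{\delta_n}{r_n}-\frac{|\beta|}4r_n,\qquad\frac1{r_{n+1}}\le\frac1{r_n}+4c.$$

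The condition $\delta_n\le cr_n$ thus persists. If the chain were infinite, $\sum r_n$ would diverge and $\delta_n$ would become negative, which is impossible. So every point with $\max_a\delta_a\le cr$ has only finite chains. These points fill a fraction of order $\varrho$ of the disc. ∎

## VIII. Concluding Remarks

The disagreement with [4–6] has a definite source. For $g=0$, Eq. (3) conserves the momentum along the wall and gives

$$H_f=H_i-\frac12\int\frac{|dp_n|}{f},$$

where $p_n$ is the normal component and the integral runs over the reflection.

The relations iterated in those papers have a plus sign instead: see Eq. (6.7) of [4], Eqs. (37) and (41) of [5], and Eqs. (5) and (6) of [6]. This exchanges the initial and final states. For vanishing deformation and normal incidence it gives $H_f=3H_i$, whereas the canonical law is $H_f=H_i/3$. Accordingly, [4] and [5] report a growing energy for the GUP-type algebras, which (2) forbids on the way to the singularity.

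In the collapse the energy decreases, and the deformation becomes weaker with it. The deformed phase may still be long. For $g=0$ and an algebra of GUP type with $\kappa_\infty<\infty$, a reflection lowers $H$ by at most $\kappa_\infty$. At least $(H_0-r_*)/\kappa_\infty$ reflections then precede the low-energy regime.

The GUP and canonical schemes thus compare as follows.

i) In the quantum Taub model, the GUP neither stops the wave packets nor favors isotropy. It speeds up the growth of the anisotropy.

ii) In the Mixmaster model, a GUP changes the early reflections. For almost all data it leaves the asymptotic era statistics and the energy loss per era unchanged, and the motion remains exponentially unstable.

Theorems 2 and 3 are proved for deformed Poisson brackets in the one-wall-at-a-time approximation, as used in [4–6]. We have not proved them for the exact Bianchi IX potential or for the quantum dynamics. Deformations of the volume, such as the Friedmann model of [2], are not treated here.
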